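\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\PSL}{\operatorname{PSL}_2}
\newcommand{\Sl}{\mathfrak{sl}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\title{Optimal index and level in the Pink-type theorem for $\SL(\Z_\ell)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
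For odd $\ell$, every open subgroup of $\SL(\Z_\ell)^n$ has a subgroup $H$ of index at most $\max\{12,2^{\lfloor n/2\rfloor+2}\}$ which contains the congruence subgroup of level $\ell^{2k}$ whenever its Lie algebra contains $\ell^k\Sl(\Z_\ell)^n$. This sharpens a theorem of Lombardo, and both bounds are best possible. For $\ell=2$ we obtain the optimal index, and the optimal exponent up to an absolute additive constant.
\end{abstract}

\section{Motivation and statement of the result}

Explicit open image theorems for Galois representations rest on a passage from linear algebra to group theory. Isogeny estimates show that the linear span of the image is large, and one has to deduce that the image contains a congruence subgroup of known level. For pro-$\ell$ subgroups of $\SL(\Z_\ell)^n$, with $\ell$ odd, this is achieved by a theorem of Pink \cite{Pink}. A general subgroup becomes pro-$\ell$ only at the cost of an index that grows with $\ell$, whereas the study of all primes at once calls for an index independent of $\ell$. We determine how small the index and the level can then be.

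\begin{definition}
For $s\geq1$ let $\B_\ell(s)$ be the kernel of $\SL(\Z_\ell)\to\SL(\Z/\ell^s\Z)$. Set $\Theta(g)=g-\frac12\tr(g)$, computed coordinatewise on tuples of matrices. If $G$ is a closed subgroup of $\SL(\Z_\ell)^n$, trivial modulo $4$ when $\ell=2$, its Lie algebra $\Lie(G)\subseteq\Sl(\Z_\ell)^n$ is the $\Z_\ell$-span of $\Theta(G)$.
\end{definition}

\begin{definition}
Let $b$ be a positive integer and $p:\Z_{>0}\to\Z_{>0}$ a function. The pair $(b,p)$ is \emph{admissible} for $\ell$ and $n$ if every open subgroup $G$ of $\SL(\Z_\ell)^n$ has an open subgroup $H$ of index at most $b$, trivial modulo $4$ when $\ell=2$, such that for every $k>0$
\[
\Lie(H)\supseteq\ell^k\Sl(\Z_\ell)^n\quad\Longrightarrow\quad H\supseteq\B_\ell(p(k))^n .
\]
\end{definition}

The main theorem of Lombardo \cite{Lom} says that the pairs
\[
\bigl(24^n48^{n(n-1)},\;80(\max\{n,2\}-1)k\bigr)\quad\text{and}\quad\bigl(96^n,\;607(\max\{n,2\}-1)k\bigr)
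\]
are admissible, for odd $\ell$ and for $\ell=2$ respectively. The cases $n=1,2$ are applied to elliptic curves in \cite{LomEC,LomProd}. We prove the following.

\begin{theorem}\label{thm_main}
Let $n$ be a positive integer.
\begin{enumerate}
\item For every odd prime $\ell$ the pair $\bigl(\max\{12,2^{\lfloor n/2\rfloor+2}\},\,2k\bigr)$ is admissible. More generally, for every integer $d\geq2$, so is
\[
\bigl(\max\{12,2^{\lceil (n-1)/d\rceil+2}\},\;dk\bigr).
\]
In particular $(12,\,\max\{2,n-1\}k)$ is admissible.
\item For $\ell=2$ the pairs $(48^n,\,2k+19)$ and $(8^{19}\cdot48^n,\,2k)$ are admissible.
\end{enumerate}
\end{theorem}

Thus for odd $\ell$ either the level or the index can be made independent of $n$. The next result shows that they cannot both be, and that the first pair in theorem \ref{thm_main} is exactly optimal for every $n$.

\begin{theorem}\label{thm_sharp}
Fix $n$, and suppose that $(b,p)$ is admissible for all odd $\ell$. Then:
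\begin{enumerate}
\item $p(k)\geq 2k$ for every $k$, and $b\geq12$;
\item if $p(k)<3k$ for some $k$, then $b\geq2^{\lfloor n/2\rfloor+2}$;
\item if $d\geq 2$ and $p(k)<(d+1)k$ for some $k$, then $b\geq2^{\lceil(n-1)/d\rceil}$.
\end{enumerate}
If instead $(b,p)$ is admissible for $\ell=2$, then $b\geq48^n$; and if $b=48^n$ and $n\geq2$, then $p(k)\geq2k-22$ for all large $k$.
\end{theorem}

What we leave undetermined is a factor of at most $4$ in the index for $3\leq d\leq n-2$, and the additive constant at $\ell=2$.

The closest recent work is that of Chen \cite{Chen}, who treats subgroups of $\SL$ over finite $\Z_\ell$-algebras that are trivial modulo $\ell$ (modulo $4$ if $\ell=2$). For odd $\ell$ this does not give an index independent of $\ell$. For $\ell=2$, lemmas 4.2 and 4.5 of \cite{Chen} combine to show that $(48^n,\,2k+8n-5+\lceil\log_2 3n\rceil)$ is admissible, so what is new in theorem \ref{thm_main} (2) is that the level does not depend on $n$.

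Several of our ingredients have precedents. The descriptions of groups by ideals in sections \ref{sect_C} and \ref{sect_I} are variants of results of Bella\"iche \cite{Bel}, extended in \cite{CLM}; for full residual image see also \cite{Man}. We prove them directly in the form we need. Isolating one factor by iterated commutators is a device of Ribet \cite{Rib}, made quantitative in \cite{Lom}. Here we apply it to Lie algebras and trace rings, and to large sets of factors instead of pairs.

\medskip
\noindent\textbf{Notation.} We put $A=\Z_\ell^n$, with idempotents $e_1,\dots,e_n$ and with $\Z_\ell$ embedded diagonally, and identify $\SL(\Z_\ell)^n$ with $\SL(A)$. Traces lie in $A$, whose elements are viewed as scalar matrices. The adjugate of $x$ is $x^*=\tr(x)-x$. We write $\pi_j$ and $\pi_J$ for the projections on one coordinate and on a set of coordinates, and $\B_\ell(s)_j$ for the copy of $\B_\ell(s)$ in the $j$-th factor. The reduction of $\pi_j(G)$ modulo $\ell$ is $G_j(\ell)$, and its image in $\PSL(\F_\ell)$ is $\mathbb{P}G_j(\ell)$. The closed derived subgroup of $G$ is $G'$. For matrices, $[x,y]=xy-yx$. Spans are over $\Z_\ell$ unless otherwise stated, and products or brackets of modules denote the spans of the products or brackets of their elements.

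\section{Preliminary lemmas}

For $g,h\in\SL(A)$ and traceless $x,y$, the Cayley--Hamilton theorem gives
\begin{gather}
\tr(g)\tr(h)=\tr(gh)+\tr(gh^{-1}),\qquad \Theta(g)^2=\tfrac14\tr(g)^2-1,\qquad xy+yx=\tr(xy),\label{eq_trace}\\
2\Theta(gh)=\tr(g)\Theta(h)+\tr(h)\Theta(g)+[\Theta(g),\Theta(h)].\label{eq_product}
\end{gather}
In particular $[\Theta(g),\Theta(h)]=\Theta(gh)-\Theta(hg)$, so $\Lie(G)$ is closed under brackets. We shall also use the standard fact on \emph{coprime action}: if a finite group of order prime to $\ell$ acts on two pro-$\ell$ groups, an equivariant surjection between them is surjective on fixed points.

\subsection{Logarithms and exponentials}

\begin{lemma}\label{lemma_exp}
\begin{enumerate}
\item The exponential is an isometric bijection $4\Sl(\Z_2)\to\B_2(2)$. Hence it preserves normalized Haar measures and maps $2^s\Sl(\Z_2)$ onto $\B_2(s)$ for $s\geq2$. Moreover $\Theta(\exp x)\in\Z_2^\times x$.
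\item Let $\fu\subseteq4\Sl(\Z_2)^n$ be a submodule with $[\fu,\fu]\subseteq4\fu$. Then $\exp\fu$ is a closed subgroup, and it is topologically generated by the exponentials of any set spanning $\fu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is read off from the series; note that $\Theta(\exp x)=x\sum_{m\geq0}x^{2m}/(2m+1)!$ with $x^2\in16\Z_2$. Part (2) is \cite[Theorem 9.8]{DDMS}, since a spanning set contains a basis.
\end{proof}

\begin{lemma}\label{lemma_shrink}
Let $\Delta$ be an open subgroup of $\B_2(2)$ and $s\geq1$. Then $D=\exp(2^s\Lie(\Delta))$ is a subgroup of $\Delta$ of index at most $8^s$, and $\Lie(D)=2^s\Lie(\Delta)$.
\end{lemma}
\begin{proof}
By lemma \ref{lemma_exp} (1), $L=\Lie(\Delta)$ is the span of $\log\Delta$. Traces of elements of $\Delta$ lie in $2\Z_2$, so \eqref{eq_product} gives $[L,L]\subseteq2L$. Lemma \ref{lemma_exp} (2) therefore applies to $2^sL$, and shows that $D$ is generated by the elements $g^{2^s}$ with $g\in\Delta$. Since $\Delta\subseteq\exp L$, the remaining claims follow from lemma \ref{lemma_exp} (1).
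\end{proof}

\subsection{Subgroups of $\SL(\Z_\ell)^n$ and their algebras}

\begin{theorem}[{Pink, \cite[Theorem 3.3]{Pink}}]\label{thm_Pink}
Let $\ell$ be odd and $N$ a closed pro-$\ell$ subgroup of $\SL(A)$. With $L=\Lie(N)$,
\[
N'=\{g\in\SL(A)\mid\Theta(g)\in[L,L],\ \tr(g)-2\in\tr(L\cdot L)\}.
\]
\end{theorem}

Let $\fa$ be a two-sided ideal in a $\Z_\ell$-subalgebra of $M_2(A)$. Assume that $\fa^*=\fa$ and that some power of $\fa$ lies in $\ell M_2(A)$. Then $\Gamma(\fa)=(1+\fa)\cap\SL(A)$ is a pro-$\ell$ group, and $g\mapsto g-1$ induces a homomorphism $\Gamma(\fa)\to\fa/\fa^2$.

\begin{lemma}\label{lemma_generation}
Suppose that $\ell$ is odd and that
\begin{equation}\label{eq_brackets}
\Theta(\fa^{m+1})\subseteq[\fa,\fa^m]+\fa^{m+2}\qquad\text{for all }m\geq1.
\end{equation}
Let $M$ be a closed subgroup of $\Gamma(\fa)$ whose image in $\fa/\fa^2$ contains that of $\Theta(\fa)$. Then $M=\Gamma(\fa)$ and $M'=\Gamma(\fa^2)$.
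\end{lemma}
\begin{proof}
Let $V_m$ be the image of $\Theta(\fa^m)$ in $\fa^m/\fa^{m+1}$. If $1+y\in\Gamma(\fa^m)$, then $y+y^*=-yy^*\in\fa^{m+1}$. Hence $\Gamma(\fa^m)/\Gamma(\fa^{m+1})$ embeds in $V_m$. Group commutators induce the brackets $V_1\times V_m\to V_{m+1}$, whose values span $V_{m+1}$ by \eqref{eq_brackets}. As $M$ maps onto $V_1$, induction shows that $M'\cap\Gamma(\fa^m)$ maps onto $V_m$ for all $m\geq2$. We conclude because $M$ and $M'$ are closed.
\end{proof}

\begin{lemma}\label{lemma_monomials}
Let $R$ be a $\Z_2$-algebra, free of rank at most $q$ as a module, and generated over a central subalgebra $T$ by a set $Z$. Let $F_m$ be the $T$-span of the products of at most $m$ elements of $Z$. Suppose that for all $z,z'\in Z$ we have $z^2\in F_1$, and $zz'\pm z'z\in F_1$ for some sign. Then $R=F_{\lfloor\log_2q\rfloor}$.
\end{lemma}
\begin{proof}
Filter $R/2R$ by the images of the $F_m$. The associated graded ring is commutative, has dimension at most $q$ over $\F_2$, and the degree one classes of the elements of $Z$ have square zero. Suppose that a product $z_1\cdots z_s$ of such classes is nonzero. Then its $2^s$ subproducts are linearly independent over $\F_2$: given a relation, choose a subproduct of minimal length in it and multiply by the complementary one. So $2^s\leq q$. Thus $R=F_{\lfloor\log_2q\rfloor}+2R$, and Nakayama's lemma applies.
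\end{proof}

\section{Odd $\ell$}

We shall deduce theorem \ref{thm_main} (1) from a statement about one factor at a time.

\begin{theorem}\label{thm_odd}
Let $\ell$ be odd, $d\geq2$, $k\geq1$ and $r=\lceil(n-1)/d\rceil$. Let $G$ be an open subgroup of $\SL(\Z_\ell)^n$. Suppose that $\Lie(H)\supseteq\ell^ke_1\Sl(\Z_\ell)$ for every open subgroup $H$ of $G$ whose index is prime to $\ell$ and at most $\max\{12,2^{r+2}\}$. Then $G\supseteq\B_\ell(dk)_1$.
\end{theorem}

\subsection{Strategy of proof}

The only factors that interfere with the first are those which agree with it modulo $\ell$ up to semisimplification and a quadratic twist. The others can be removed at no cost. The twists are harmful because they enlarge $\Lie(G)$ without enlarging the pro-$\ell$ part of $G$, and killing all of them may cost an index $2^{n-1}$. We therefore split them into $d$ sets and kill one set at a time. Each set yields an element of the untwisted algebra that vanishes on that set. A bracket or product of these $d$ elements is supported on the first factor. We return from algebras to groups only once, at the end.

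\subsection{Preliminary reductions}

Let $\bar\rho_j:G\to\SL(\F_\ell)$ be the reduction of $\pi_j$, and let $W_j$ be $\Sl(\F_\ell)$ with $G$ acting by conjugation through $\bar\rho_j$. We distinguish three types of groups:
\begin{itemize}
\item[(U)] $\mathbb{P}G_1(\ell)$ is an $\ell$-group;
\item[(C)] over $\overline{\F}_\ell$ the semisimplification of $\bar\rho_1$ is $\psi\oplus\psi^{-1}$, with $\psi^4\neq1$;
\item[(I)] $\ell\geq5$ and $\mathbb{P}G_1(\ell)$ is isomorphic to $S_4$, $A_5$ or $\PSL(\F_\ell)$.
\end{itemize}
Type (C) also forces $\ell\geq5$, since $\SL(\F_3)$ has exponent $12$.

\begin{lemma}\label{lemma_types}
Either $G$ has type (I), or it has a subgroup of index dividing $4$ of type (U) or (C).
\end{lemma}
\begin{proof}
If $\bar\rho_1$ is reducible over $\overline{\F}_\ell$ and not of type (C), then $\ker\psi^2$ has index at most $2$ and type (U). By Dickson's classification \cite[\S2]{Serre}, the only other groups not of type (I) have $\mathbb{P}G_1(\ell)$ dihedral or $A_4$ (recall that $\PSL(\F_3)\cong A_4$). In the dihedral case $\bar\rho_1$ becomes reducible on a subgroup of index $2$. In the last case take the preimage of a subgroup of order $3$ of $A_4$. It has index $4$, and has type (U) if $\ell=3$ and type (C) otherwise.
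\end{proof}

Replacing $G$ by this subgroup, we assume that $G$ has one of the three types. In types (U) and (C) the hypothesis of theorem \ref{thm_odd} still holds for the subgroups of index dividing $2^r$, and we use no others.

Let $S$ be the set of indices $j$ for which there is a continuous character $\chi_j:G\to\{\pm1\}$ with $\tr\bar\rho_j=\chi_j\tr\bar\rho_1$. Fix such characters, with $\chi_1=1$. Put $A_S=\Z_\ell^S$ and
\[
\rho=(\chi_j\pi_j)_{j\in S}:G\to\SL(A_S),\qquad\tilde G=\rho(G),\qquad K=\{g\in G\mid\pi_j(g)=1\text{ for all }j\notin S\}.
\]
Let $R$ be the span of $\tilde G$, which is a ring stable under $*$, and let $L=\Lie(\tilde G)=\Theta(R)\subseteq R$. It suffices to prove that
\begin{equation}\label{eq_goal}
\rho(K)\supseteq\B_\ell(dk)_1.
\end{equation}
Indeed, if $g\in K$ and $\rho(g)=(h,1,\dots,1)$, then $g^2=(h^2,1,\dots,1)$, and squaring is a bijection of $\B_\ell(dk)$.

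All coordinates of an element $g\in\tilde G$ have the same eigenvalues modulo $\ell$. If $g$ has finite order prime to $\ell$, they therefore have the same eigenvalues, and $\tr(g)\in\Z_\ell$. If in addition these eigenvalues are $\pm1$ modulo $\ell$, then $g=\pm1$. In particular, a closed subgroup of $\tilde G$ whose first coordinate is unipotent modulo $\ell$ is pro-$\ell$.

\begin{lemma}\label{lemma_pieces}
Let $G_0\subseteq G$ be an open subgroup and $J\subseteq S\setminus\{1\}$. Suppose that the Lie algebra of $H=G_0\cap\bigcap_{j\in J}\ker\chi_j$ contains $\ell^ke_1\Sl(\Z_\ell)$. Then for every $x\in\ell^k\Sl(\Z_\ell)$ there is $X\in\Lie(\rho(G_0))$ with $\pi_1X=x$ and $\pi_JX=0$. Consequently
\begin{equation}\label{eq_LL}
[L,L]\supseteq\ell^{dk}e_1\Sl(\Z_\ell).
\end{equation}
\end{lemma}
\begin{proof}
Write $e_1x=\sum a_i\Theta(h_i)$ with $h_i\in H$, and take $X=\sum a_i\Theta(\rho(h_i))$. For \eqref{eq_LL}, partition $S\setminus\{1\}$ into $d$ possibly empty sets $J_1,\dots,J_d$ of size at most $r$. Given $x_1,\dots,x_d\in\ell^k\Sl(\Z_\ell)$, the first claim with $G_0=G$ provides $X_i\in L$ with $\pi_1X_i=x_i$ and $\pi_{J_i}X_i=0$. The iterated bracket of the $X_i$ is $e_1$ times that of the $x_i$, and $\Sl(\Z_\ell)$ is a perfect Lie algebra.
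\end{proof}

\begin{lemma}\label{lemma_separation}
Let $\ell\geq5$ and let $M$ be a closed normal pro-$\ell$ subgroup of $\tilde G$. Suppose that no simple quotient of the $G$-module $M/M'$ is a constituent of a $W_j$ with $j\notin S$. Then $M\subseteq\rho(K)$.
\end{lemma}
\begin{proof}
The group $\tilde G/\rho(K)$ is finite, since $G$ is open. If $M$ has nontrivial image in it, some simple quotient $V$ of $M/M'$ is a chief factor of a finite quotient of $G/K\subseteq\prod_{j\notin S}\SL(\Z_\ell)$. Filter $G/K$ by congruence level and by coordinates. By the Jordan--H\"older theorem, for some $j\notin S$ the module $V$ is a constituent of $W_j$ or a chief factor of $G_j(\ell)$. In the latter case, as $\ell\geq5$, the group $G_j(\ell)$ lies in a Borel subgroup and $V$ is its unipotent radical. This is again isomorphic to a submodule of $W_j$, a contradiction.
\end{proof}

\subsection{Case (U)}

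Here $\tilde G$ is $N$ or $\{\pm1\}\times N$ for a pro-$\ell$ group $N$, and $L=\Lie(N)$. By \eqref{eq_LL}, $\tr(L\cdot L)$ contains $\ell^{2dk}e_1$. Every $g\in\B_\ell(dk)_1$ satisfies $\tr(g)-2=-\det(g-1)\in\ell^{2dk}e_1\Z_\ell$. Theorem \ref{thm_Pink} thus gives $N'\supseteq\B_\ell(dk)_1$.

We now construct a closed subgroup $P\subseteq G$ such that $\rho(P)=N$ and $\pi_j(P)$ is abelian for all $j\notin S$. Then $P'\subseteq K$ and $\rho(P')=N'$, which proves \eqref{eq_goal}. Note that for $j\notin S$ the group $\mathbb{P}G_j(\ell)$ is not an $\ell$-group: otherwise $\tr\bar\rho_j$, like $\tr\bar\rho_1$, would be twice a character with values $\pm1$.

Suppose $\ell\geq5$, and let $P_0$ be an $\ell$-Sylow of $G$. By the Schur--Zassenhaus theorem its normalizer is $P_0\rtimes C$, with $C$ finite of order prime to $\ell$. Let $P$ be the centralizer of $C$ in $P_0$. Since $\rho(C)\subseteq\{\pm1\}$, coprime action gives $\rho(P)=N$. The image of $P_0C$ in $G_j(\ell)$ is the normalizer of an $\ell$-Sylow. This is all of $G_j(\ell)$, except when $G_j(\ell)=\SL(\F_\ell)$, in which case it is a Borel subgroup. For $j\notin S$ it follows that $\pi_j(C)$ contains a nonscalar matrix. The centralizer of such a matrix is abelian, hence so is $\pi_j(P)$.

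Suppose $\ell=3$. Let $C$ be a $2$-Sylow of $G$, and $P$ a $3$-Sylow of its normalizer. As $C$ lies in the normal subgroup $\rho^{-1}(\{\pm1\})$, the Frattini argument gives $\rho(P)=N$. For $j\notin S$ the group $\pi_j(C)$ is cyclic of order $4$ or quaternion of order $8$. In the first case $\pi_j(P)$ centralizes it. In the second $\pi_j(P)$ embeds in its automorphism group $S_4$, so has order at most $3$. Either way $\pi_j(P)$ is abelian.

\subsection{Case (C)}\label{sect_C}

Write $\tilde G=\langle c\rangle N$, where $N=\ker\psi$ is pro-$\ell$ and $c$ has finite order prime to $\ell$. Put $\theta=\Theta(c)$. As $\psi(c)^4\neq1$, both $\tr(c)$ and $\theta^2$ lie in $\Z_\ell^\times$. Hence $R=R_0\oplus R_1$, where $R_0$ and $R_1$ consist of the elements commuting, respectively anticommuting, with $\theta$. We have $R_0\subseteq A_S+A_S\theta$. The elements $x\in R_1$ are traceless, and satisfy $xz=z^*x$ for $z\in R_0$.

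Let $\fa=R_1\oplus R_1^2=RR_1=R_1R$. This is a $*$-stable two-sided ideal, $R/\fa$ is commutative, and $\fa^m=R_1^m\oplus R_1^{m+1}$. Every $x\in R_1$ equals $\frac12[\theta,\theta^{-1}x]$, and each coordinate of $R$ is triangularizable over $\overline{\F}_\ell$ after reduction. So $\fa^2\subseteq\ell M_2(A_S)$.

\begin{lemma}\label{lemma_cyclic}
The group $M=\tilde G'$ equals $\Gamma(\fa)$. Over $\overline{\F}_\ell$, every simple quotient of $M/M'$ is a sum of characters $\psi^{\pm2}$.
\end{lemma}
\begin{proof}
We first check \eqref{eq_brackets}. Let $x\in R_1$ and $y\in R_1^m$. If $m$ is odd, then $y$ is traceless and $\Theta(xy)=\frac12[x,y]$. If $m$ is even, write $y=y^++y^-$ with $y^\pm=\frac12(y\pm y^*)\in R_1^m$. Then $y^+\in A_S$ and $y^-\in A_S\theta$, so that
\[
xy=\tfrac12[x\theta^{-1},\theta y^+]+\tfrac12[x,y^-].
\]

As $R/\fa$ is commutative, $M\subseteq\Gamma(\fa)$. Let $V$ be the image of $M$ in $\fa/\fa^2=R_1/R_1^3$. On this quotient $xz=z^*x$ holds for all $z\in R$, so conjugation by $g\in\tilde G$ is left multiplication by $g^2$. The algebra $\{z\in R\mid zV\subseteq V\}$ therefore contains all squares of elements of $\tilde G$. It thus contains $N$ and $c=(c^2+1)/\tr(c)$, and equals $R$. So $V$ is a left, and hence also a right, $R$-submodule. For $g\in\tilde G$, with component $g_1$ in $R_1$, it contains the class of
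\[
(cgc^{-1}g^{-1}-1)\,gc=cg-gc=2\theta g_1 .
\]
Hence $V=\fa/\fa^2$, and lemma \ref{lemma_generation} gives $M=\Gamma(\fa)$ and $M/M'=\fa/\fa^2$. On a simple quotient the normal pro-$\ell$ subgroup $N$ acts trivially. The element $c$ acts through multiplication by $c^2$, so its eigenvalues are among $\psi(c)^{\pm2}$.
\end{proof}

Suppose that $\psi^2$ or $\psi^{-2}$ occurs in $W_j\otimes\overline{\F}_\ell$. As $W_j$ is self-dual with trivial determinant, and $\psi^2\neq\psi^{-2}$, its constituents are $\psi^2,\psi^{-2},1$. Then $\mathbb{P}G_j(\ell)$ has a normal $\ell$-subgroup with cyclic quotient, so $\bar\rho_j$ is reducible over $\overline{\F}_\ell$. Its constituents $\psi_j^{\pm1}$ can be ordered so that $\psi_j^2=\psi^2$, and the character $\psi_j/\psi$ shows that $j\in S$. Lemma \ref{lemma_separation} therefore gives $\Gamma(\fa)\subseteq\rho(K)$.

Finally $[L,L]\subseteq\fa$, so $\fa$ contains $\ell^{dk}e_1\Sl(\Z_\ell)$ by \eqref{eq_LL}. It then also contains $\ell^{dk}e_1=\theta^{-1}\cdot\ell^{dk}e_1\theta$. Hence $\B_\ell(dk)_1\subseteq\Gamma(\fa)$, and \eqref{eq_goal} follows.

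\subsection{Case (I)}\label{sect_I}

Now $\mathbb{P}G_1(\ell)$ contains $A_4$, so $\bar\rho_1$ and $W_1$ are absolutely irreducible. By \eqref{eq_trace}, the span $T$ of $\tr(\tilde G)$ is a subring of $\Z_\ell+\ell A_S$. It is local, with maximal ideal $\fm=T\cap\ell A_S$ and residue field $\F_\ell$. Since $\tr(g)=g+g^{-1}$, we have $R=T\oplus L$.

Choose $g_1,\dots,g_4\in\tilde G$ whose first coordinates reduce to a basis of $M_2(\F_\ell)$. The matrix $(\tr(g_ig_j))$ is invertible over $T$, so the $g_i$ form both an $A_S$-basis of $M_2(A_S)$ and a $T$-basis of $R$. It follows that $R/\fm R=M_2(\F_\ell)$, that $L$ is free of rank $3$ over $T$ with $L/\fm L=W_1$, and that a $T$-basis of $L$ is an $A_S$-basis of $\Sl(A_S)$. Nakayama's lemma gives $[L,L]=L$. Let $N=\tilde G\cap(1+\fm R)$, so that $\tilde G/N=G_1(\ell)$.

\begin{lemma}\label{lemma_ideal}
There is an ideal $I\subseteq\fm$ of $T$ such that $N=\Gamma(IR)$. Moreover $N\subseteq\rho(K)$.
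\end{lemma}
\begin{proof}
Let $E\subseteq\operatorname{End}_T(L)$ be the span of the conjugation operators $\Ad(g)$, $g\in\tilde G$. We claim that $E=\operatorname{End}_T(L)$. By Burnside's theorem $E$ maps onto $\operatorname{End}(W_1)=M_3(\F_\ell)$, with topologically nilpotent kernel. Lifting matrix units, we find a basis of $L$ in which $E=M_3(T_0)$ for a $\Z_\ell$-subalgebra $T_0$ of $T$. This algebra contains $\tr\Ad(g)=\tr(g)^2-1$. By Hensel's lemma it contains $\tr(g)$ whenever $\tr(g)$ is a unit.

Suppose that $\tr(g)\in\fm$. Then $\tr(h)\tr(gh)\equiv\tr(g\,\Theta(h^2))\pmod\fm$ for $h\in\tilde G$. The reductions of the $\Theta(h^2)$ span a nonzero submodule of $W_1$, hence all of it. So we can choose $h$ such that $\tr(h)$ and $\tr(gh)$ are units. By \eqref{eq_trace}, $\tr(gh^{-1})$ is a unit too, and $\tr(g)=(\tr(gh)+\tr(gh^{-1}))/\tr(h)\in T_0$. This proves the claim.

As $\Lie(N)\subseteq\fm L$ is stable under $E$, it equals $IL$ for an ideal $I\subseteq\fm$. For $g\in N$, the element $t=\frac12\tr(g)\in1+\fm$ satisfies $t^2-1=\Theta(g)^2\in I^2$, so $t-1\in I^2$. Thus $N\subseteq\Gamma(IR)$, and the image of $N$ in $IR/I^2R$ is that of $IL$. Condition \eqref{eq_brackets} holds for $IR$ because $[L,L]=L$. Lemma \ref{lemma_generation} gives $N=\Gamma(IR)$ and $N/N'=IL/I^2L$. Filtering by the $\fm^iIL$, we see that every simple quotient of $N/N'$ is isomorphic to $W_1$.

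By lemma \ref{lemma_separation}, it remains to show that $W_j\cong W_1$ implies $j\in S$. By Schur's lemma, an isomorphism $f:W_1\to W_j$ multiplies the trace form by a scalar $a$, and $\det(f)^2=a^3$. Then $af/\det(f)$ lies in the special orthogonal group of $\Sl(\F_\ell)$, which is $\operatorname{PGL}_2(\F_\ell)$. Hence $\bar\rho_j$ is conjugate to a twist of $\bar\rho_1$, and taking determinants shows that the twisting character has values $\pm1$.
\end{proof}

Since $\pi_1(R)=M_2(\Z_\ell)$, the inclusion \eqref{eq_goal} will follow once we prove that $\ell^{dk}e_1\in I$. Say that $t\in T$ \emph{separates} a set $J\subseteq S\setminus\{1\}$ if $\pi_1t=\ell^k$ and $\pi_Jt=0$. If $d$ sets cover $S\setminus\{1\}$, the product of elements separating them is $\ell^{dk}e_1$. So we need such a cover in which one of the $d$ elements lies in $I$.

Let $\mu:L\to T$ be a coordinate with respect to a $T$-basis. It extends to an $A_S$-linear surjection $\Sl(A_S)\to A_S$. For a suitable $x$, the element $X$ of lemma \ref{lemma_pieces} is therefore such that $\mu(X)$ separates $J$. Taking $G_0=G$, we find that every set of size at most $r+2$ is separated by an element of $T$. This element lies in $\fm$, because $k\geq1$.

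\smallskip
\emph{Suppose that $\mathbb{P}G_1(\ell)$ is $S_4$ or $A_5$}; this includes $\PSL(\F_5)$. Let $G_0$ be the preimage in $G$ of a cyclic subgroup of order $4$ or $5$ respectively. Its index divides $12$. If $c\in\tilde G$ lifts a generator, then $\rho(G_0)\subseteq\pm\langle c\rangle N\subseteq T+Tc+IR$, whence
\[
\Lie(\rho(G_0))\subseteq T\,\Theta(c)+IL.
\]
As $\Theta(c)\notin\fm L$, we can choose $\mu$ with $\mu(\Theta(c))=0$. Lemma \ref{lemma_pieces} then shows that every set of size at most $\max\{r-2,0\}$ is separated by an element of $I$, since the subgroup involved has index at most $\max\{12,3\cdot2^r\}$. The required cover exists because
\[
(r-2)+(d-1)(r+2)\geq dr\geq n-1.
\]

\emph{Suppose that $\mathbb{P}G_1(\ell)=\PSL(\F_\ell)$ with $\ell\geq7$.} It is enough to show that $I=\fm$. The group $\tilde G/N=\SL(\F_\ell)$ embeds in $(R/IR)^\times$, and its traces span $T/I$. Its elements of order prime to $\ell$ lift to elements of $\tilde G$ of order prime to $\ell$, so their traces come from $\Z_\ell$. Every other element is conjugate to $\pm u$, with $u\neq1$ upper unipotent. Let $h=\operatorname{diag}(a,a^{-1})$, where $a\in\F_\ell^\times$ and $a^4\neq1$. Then $uh^{\pm1}$ is conjugate to $h^{\pm1}$ and $\tr(h)$ is a unit, so \eqref{eq_trace} gives $\tr(u)=2$ in $T/I$. Thus $T/I$ is a quotient of $\Z_\ell$. Moreover $(u-1)^2=0$ in $R/IR$, so $0=u^\ell-1=\ell(u-1)$. As $u-1$ is part of a basis of $R/IR$ over $T/I$, we get $\ell\in I$. Hence $I=\fm$, and theorem \ref{thm_odd} is proved. \qed

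\section{$\ell=2$}

We prove a more precise form of theorem \ref{thm_main} (2).

\begin{theorem}\label{thm_two}
Let $c_n=\min\{19,\,3\lfloor\log_2n\rfloor+6\}$. For every integer $t$ with $0\leq t\leq c_n$, the pair $(8^t48^n,\,2k+c_n-t)$ is admissible for $\ell=2$.
\end{theorem}

(For $n=1$, lemma \ref{lemma_shrink} with $s=1$ shows that even $(48,\,k+1)$ is admissible.) The proof has three steps. First, inside the group generated by the squares, the passage from the Lie algebra to the group loses only $O(\log n)$ in the exponent. Second, we can pass to such a subgroup within index $48^n$, with a saving that is exponential in the number of factors causing the loss. Third, we spend the saving on shrinking a single factor, which makes up for the loss.

\medskip
\noindent\textbf{Notation.} In this section $G$ is an open subgroup of $\SL(\Z_2)^n$, and $G^{(2)}$ is the closed subgroup generated by its squares. We let $\Theta$ take values in $\frac12\Sl(A)$. We put $\lambda=\lfloor\log_2n\rfloor$ and $\sigma(g)=\Theta(g^2)=\tr(g)\Theta(g)$, and denote by $\Lambda$ the span of $\sigma(G)$.

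\begin{lemma}\label{lemma_Lambda}
We have $[\Lambda,X]\subseteq X$ for every module $X$ of traceless matrices that is stable under conjugation by $G$. Moreover $2^{2\lambda+1}\Theta(G^{(2)})\subseteq\Lambda$.
\end{lemma}
\begin{proof}
Write $g\in G$ as $a+x$ with $x=\Theta(g)$. For traceless $y$, \eqref{eq_trace} gives
\[
g^{\pm1}yg^{\mp1}=(2a^2-1)y\pm a[x,y]-\tr(xy)x .
\]
Hence $gyg^{-1}-g^{-1}yg=[\sigma(g),y]$, which proves the first claim. In particular $[\Lambda,\Lambda]\subseteq\Lambda$. If $h=a'+y\in G$, then $\tr(gh^{\pm1})=2aa'\pm\tr(xy)$ and $\Theta(gh^{\pm1})=a'x\pm(ay+\frac12[x,y])$. Comparing with the previous formula,
\[
\sigma(gh)-\sigma(gh^{-1})=(\tr(g)^2-1)\,\sigma(h)-g^{-1}\sigma(h)g .
\]
So $\Lambda$ is a module over the $\Z_2$-algebra $T_0$ generated by the $\tr(g)^2$, $g\in G$.

Let $T_1\subseteq A$ be the $T_0$-algebra generated by the elements $\tau=\tr(g^2h^2)$, for $g,h\in G$. Clearly $\tau^2\in T_0$. Also $2\tau\in T_0$, because
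\begin{gather*}
\tau=\tr(g)\tr(h)\tr(gh)-\tr(g)^2-\tr(h)^2+2,\\
2\tr(g)\tr(h)\tr(gh)=\tr(g)^2\tr(h)^2+\tr(gh)^2-\tr(gh^{-1})^2 .
\end{gather*}
Lemma \ref{lemma_monomials}, with $q=n$, gives $2^\lambda T_1\subseteq T_0$.

Let $R\supseteq G^{(2)}$ be the $T_1$-algebra generated by the squares of the elements of $G$. Two such squares $z,z'$ have traces in $T_0$ and satisfy
\[
z^2=\tr(z)z-1,\qquad zz'+z'z=\tr(z)z'+\tr(z')z+\tr(zz')-\tr(z)\tr(z').
\]
By lemma \ref{lemma_monomials}, with $q=4n$, the algebra $R$ is spanned over $T_1$ by products of at most $\lambda+2$ squares. The module $O=T_1+2T_1\Lambda$ is a ring, since
\[
2\Theta(z)\cdot2\Theta(z')=2\tr(zz')-\tr(z)\tr(z')+2[\Theta(z),\Theta(z')].
\]
It contains $2z$ for every square $z$, so $2^{\lambda+2}R\subseteq O$. Therefore $2^{\lambda+1}\Theta(R)\subseteq T_1\Lambda\subseteq2^{-\lambda}\Lambda$.
\end{proof}

The next proof works with the span of the logarithms and bounds the denominators of $\log\Ad(g)$ by the Cayley--Hamilton theorem, as is done in \cite[\S4.1]{Chen}.

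\begin{proposition}\label{prop_log}
Let $K$ be a closed normal subgroup of $G$ contained in $G^{(2)}\cap\B_2(2)^n$. Suppose that $\Lie(K)\supseteq2^k\Sl(A)$, and that $\Lie(\pi_jK)\supseteq2^\kappa\Sl(\Z_2)$ for every $j$. Then $K\supseteq\B_2(k+\kappa+3\lambda+6)^n$.
\end{proposition}
\begin{proof}
Let $\fg$ be the span of $\log K$. It is stable under $G$, and $\pi_j\fg=\Lie(\pi_jK)$ by lemma \ref{lemma_exp} (1). By lemma \ref{lemma_Lambda}, it contains $[2^{k+2\lambda+1}e_j\Sl(\Z_2),\fg]$ for every $j$. Since $[\Sl(\Z_2),\Sl(\Z_2)]\supseteq2\Sl(\Z_2)$, we obtain
\[
\fg\supseteq2^{k+\kappa+2\lambda+2}\Sl(A).
\]

For $g\in K$, the endomorphism $u=\Ad(g)-1$ of the rank $3n$ lattice $\Sl(A)$ is divisible by $4$. The Cayley--Hamilton theorem for $u/4$ gives $u^m\in4^{m-3n+1}\Z_2[u]$ for $m\geq3n$. If $m\geq4n$, then $4^{m-3n+1}\geq2^{m/2}\geq m$, so $u^m/m\in\Z_2[u]$. If $m<4n$, then $v_2(m)\leq\lambda+2$. Hence
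\[
\operatorname{ad}(\log g)=\sum_{m\geq1}(-1)^{m-1}u^m/m\in2^{-\lambda-2}\Z_2[u],
\]
and so $2^{\lambda+2}[\fg,\fg]\subseteq\fg$. Lemma \ref{lemma_exp} (2) now applies to $\fu=2^{\lambda+4}\fg$. It shows that $\exp\fu$ is generated by powers of elements of $K$, hence is contained in $K$.
\end{proof}

From now on $K=G^{(2)}\cap\B_2(2)^n$, which is an open normal subgroup of $G$. Call an index $j$ \emph{full} if $K\supseteq\B_2(2)_j$, and let $n'$ be the number of indices that are not full.

\begin{proposition}\label{prop_index}
We have $[G:K]\leq48^{n-n'}(16\sqrt6)^{n'}=48^n(2/3)^{n'/2}$.
\end{proposition}
\begin{proof}
Let $N=G\cap\B_2(1)^n$, and let $C$ be a $3$-Sylow of $G$. It maps isomorphically onto the normal $3$-Sylow of $G/N\subseteq\SL(\F_2)^n\cong S_3^n$. Let $X_0$ be the set of $j$ with $\pi_j(C)=1$. Divide the other indices into \emph{classes} according to the kernel of $\pi_j|_C$. For a class $X$, the image of $C$ in $S_3^X$ has order $3$ and centralizer $A_3^X$, so the image of $G$ there has order at most $6$. If there are $\nu$ classes, it follows that
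\[
[G:N]\leq2^{|X_0|}6^{\nu}.
\]
The squares of the elements of $N$ lie in $K$. So $V=N/K$ is an $\F_2[C]$-module, and $V=V^C\oplus V_1$, where $V_1$ has no trivial constituent. We bound the two summands.

We have $\B_2(1)/\B_2(2)=\Sl(\F_2)=\F_2\cdot1\oplus W$, where the nonzero elements of $W$ are the three involutions of $\SL(\F_2)$. An element of order $3$ acts irreducibly on $W$. Put $w_j=4$ if $j\notin X_0$ and the image of $\pi_j(N)$ in $\Sl(\F_2)$ contains $W$, and $w_j=1$ otherwise. The kernel of $V\to\Sl(\F_2)^n$ embeds in the abelian group $G/G^{(2)}$, so it lies in $V^C$. Therefore $|V_1|\leq\prod_j w_j$.

By coprime action, $V^C$ is the image of the centralizer $Z$ of $C$ in $N$. Let $Z_j$ consist of the elements of $Z$ whose first $j-1$ coordinates are trivial. Then $|V^C|=\prod_j z_j$, where $z_j=[\pi_j(Z_j):\pi_j(Z_j\cap K)]$. The smaller group here contains all the squares of the larger one.
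\begin{itemize}
\item If $j\in X_0$, then $z_j\leq16$. Indeed, $\pi_j(Z_j)$ is then open in $\B_2(1)$. On $\B_2(1)$ we have $\tr(g)\equiv2\pmod4$ and $g^2=\tr(g)g-1$, so squaring is at most two-to-one. Its Jacobian $\det(1+\Ad(g)^{-1})=2\tr(g)^2$ has absolute value $1/8$. So the squares fill at least $1/16$ of the Haar measure of $\pi_j(Z_j)$.
\item If $j\notin X_0$, then $z_j\leq4$, and $z_j\leq2$ if $j$ is full. Indeed, the centralizer of $\pi_j(C)$ in $\B_2(1)$ is $\{\pm1\}\times U$, where $U\cong\Z_2$ is its centralizer in $\B_2(2)$. If $j$ is full, then $U\subseteq\pi_j(Z_j\cap K)$.
\end{itemize}

We claim that if $\{j\}$ is a class and $w_j=4$, then $j$ is full. Let $C_j=\ker(\pi_j|_C)$ and let $Y$ be its centralizer in $N$. Coprime action gives $\pi_j(Y)=\pi_j(N)$. For $i\neq j$ we have $\pi_i(C_j)=\pi_i(C)$. So the commutators of elements of $Y$ with elements of $C$ are trivial outside the $j$-th coordinate, and their images in $\Sl(\F_2)$ cover $W$. Their squares lie in $K$. If $x$ reduces to a nonzero element of $W$, then $(1+2x)^2\equiv1+4(x+1)\pmod8$, and the three classes $x+1$ span $\Sl(\F_2)$. By lemma \ref{lemma_exp} (2) these squares generate $\B_2(2)_j$, which proves the claim.

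We have $[G:K]\leq2^{|X_0|}6^\nu\prod_jw_jz_j$. An index in $X_0$ contributes at most $32$ to this product. A class of size $m\geq2$ contributes at most $6\cdot16^m\leq(16\sqrt6)^m$. A class $\{j\}$ contributes at most $6\cdot4=24$ if $w_j=1$; otherwise $j$ is full and the contribution is at most $6\cdot4\cdot2=48$. Since $32<16\sqrt6<48$, the proposition follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_two}]
If $n'=0$, take $H=K=\B_2(2)^n$. Otherwise let $s=\lfloor n'/11\rfloor+t$. Let $\kappa$ be the least integer such that $\Lie(\pi_jK)\supseteq2^\kappa\Sl(\Z_2)$ for all $j$, and choose $i$ with $\Lie(\pi_iK)\not\supseteq2^{\kappa-1}\Sl(\Z_2)$. If $s=0$, set $H=K$. If $s\geq1$, set $H=K\cap\pi_i^{-1}(D)$, where $D=\exp(2^s\Lie(\pi_iK))$. Since $(3/2)^{11/2}>8$, lemma \ref{lemma_shrink} and proposition \ref{prop_index} give $[G:H]\leq8^t48^n$.

Suppose that $\Lie(H)\supseteq2^k\Sl(A)$. Projecting on the $i$-th factor we find $2^s\Lie(\pi_iK)\supseteq2^k\Sl(\Z_2)$. Hence $\kappa\leq k-s$, and $D\supseteq\B_2(k)$ if $s\geq1$. Let $J$ be the set of indices that are not full, so that $K=\pi_J(K)\times\B_2(2)^{n-n'}$. Proposition \ref{prop_log}, applied to $\pi_J(K)\subseteq\pi_J(G)$, shows that $K$ contains $\B_2(p)^n$ for
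\[
p=2k-t+3\lfloor\log_2n'\rfloor+6-\lfloor n'/11\rfloor .
\]
The quantity $3m+6-\lfloor2^m/11\rfloor$ is at most $19$ for all integers $m\geq0$, the maximum being attained at $m=5,6$. So $p\leq2k+c_n-t$. As $2k+c_n-t\geq k$, the group $H$ contains $\B_2(2k+c_n-t)^n$.
\end{proof}

\section{Conclusion of the proofs}

\subsection{Proof of theorem \ref{thm_main}}

Part (2) follows from theorem \ref{thm_two} with $t=0$ and $t=c_n$. Let $\ell$ be odd, and consider the open subgroups of $G$ whose index is prime to $\ell$ and at most $\max\{12,2^{\lceil(n-1)/d\rceil+2}\}$. They all contain $G\cap\B_\ell(1)^n$, so there are finitely many. Choose among them an $H$ for which the least $k\geq0$ with $\Lie(H)\supseteq\ell^k\Sl(A)$ is as large as possible.

If $\Lie(H)\supseteq\ell^k\Sl(A)$ for some $k>0$, the same then holds for all these subgroups. Theorem \ref{thm_odd}, applied to each factor, gives $\B_\ell(dk)^n\subseteq G\cap\B_\ell(1)^n\subseteq H$. The two special cases are $d=2$ and $d=\max\{2,n-1\}$. \qed

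\subsection{Proof of theorem \ref{thm_sharp}}

In parts (1)--(3) we take a prime $\ell>\max\{2b+1,n,5\}$. Throughout, $H$ is an arbitrary open subgroup of index at most $b$ in the group $G$ that we construct. As $\ell>b$, it contains every closed normal pro-$\ell$ subgroup of $G$.

\medskip
\noindent\emph{Part (1).} Let $\Delta\subseteq\SL(\Z_\ell)$ be the group of matrices whose off-diagonal entries are divisible by $\ell^k$ and whose upper left entry $a$ satisfies $a^{\ell-1}\equiv1\pmod{\ell^{2k}}$. Take $G=\Delta\times\B_\ell(1)^{n-1}$. In the first factor, $H$ contains the two elementary matrices with off-diagonal entry $\ell^k$. It also contains a matrix $\operatorname{diag}(\zeta,\zeta^{-1})$ with $\zeta^{\ell-1}=1$ and $\zeta\neq\pm1$. So $\Lie(H)\supseteq\ell^k\Sl(A)$, whereas $\Delta\not\supseteq\B_\ell(2k-1)$. Thus $p(k)\geq2k$.

Next take $\ell\equiv1\pmod5$, so that $\SL(\Z_\ell)$ contains a binary icosahedral group $F$, of order $120$. Let $G=F\B_\ell(s)\times\B_\ell(1)^{n-1}$ with $s>p(1)$. (That some passage to a subgroup is necessary was observed in \cite[\S4.5]{LomEC}.) Abelian subgroups of $F$ have order at most $10$. If $b<12$, then $H\cap F$ is nonabelian of order prime to $\ell$, so it is absolutely irreducible modulo $\ell$ and spans $M_2(\Z_\ell)$. Then $\Lie(H)\supseteq\ell\,\Sl(A)$ but $H\not\supseteq\B_\ell(p(1))^n$, a contradiction.

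\medskip
For parts (2) and (3) we use two remarks. First, let $\xi=(1,2,\dots,n)\in A$, and let $P_a$ be the span of $1,\xi,\dots,\xi^a$. By Lagrange interpolation, $\pi_J(P_a)=\Z_\ell^J$ whenever $|J|\leq a+1$.

Second, let $\Sigma=\{\pm1\}^n$ and $Z=H\cap\Sigma$. Put $i$ and $j$ in the same \emph{block} if $z_i=z_j$ for all $z\in Z$. A block $J$ satisfies $2^{|J|-1}\leq[\Sigma:Z]$, and its idempotent is $|Z|^{-1}\sum_{z\in Z}z_jz$ for any $j\in J$. So a module stable under multiplication by $Z$, such as $\Lie(H)$, is the direct sum of its projections on the blocks.

\medskip
\noindent\emph{Part (3).} Let $r=\lceil(n-1)/d\rceil$ and suppose that $b<2^r$. The module
\[
I=\sum_{i=1}^d\ell^{ik}P_{i(r-1)}+\ell^{(d+1)k}A
\]
is closed under multiplication. Let $N=(1+M_2(I))\cap\SL(A)$ and $G=\Sigma N$. For traceless $x\in M_2(I)$ we have $\sqrt{1+x^2}+x\in N$, so $\Lie(H)\supseteq\ell^kP_{r-1}\Sl(\Z_\ell)$. All blocks have size at most $r$, hence $\Lie(H)\supseteq\ell^k\Sl(A)$. On the other hand $I\subseteq P_{d(r-1)}+\ell^{(d+1)k}A$, and $P_{d(r-1)}$ has rank $d(r-1)+1<n$. So $I\not\supseteq\ell^{(d+1)k-1}A$, and $p(k)\geq(d+1)k$.

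\medskip
\noindent\emph{Part (2).} Put $m=\lfloor n/2\rfloor$ and suppose that $b<2^{m+2}$. By part (1) we have $m\geq2$. We may assume $n=2m$, since for odd $n$ one multiplies the group below by $\B_\ell(1)$. Choose $\alpha,\beta\in A^\times$ such that, for every $\varepsilon\in\Sigma$, the modules
\[
V_1=\alpha P_{m-1},\qquad V_2=\beta P_{m-1},\qquad V_3=\alpha\beta P_{2m-2}
\]
satisfy:
\begin{itemize}
\item[(a)] $V_1+\varepsilon V_2=A$;
\item[(b)] $\pi_J(V_1+\Z_\ell\varepsilon)=\pi_J(V_2+\Z_\ell\varepsilon)=\Z_\ell^J$ whenever $|J|\leq m+1$.
\end{itemize}
These conditions ask that finitely many determinants, which are integer polynomials in the coordinates of $\alpha$ and $\beta$, be units. None of the polynomials is zero: up to sign they become Vandermonde determinants for $(\alpha,\beta)=(1,\varepsilon\xi^m)$ in (a), and for $\alpha=\beta=\varepsilon\xi$ in (b). So $\alpha$ and $\beta$ exist when $\ell$ is large, as we may assume.

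Let $Q=\{\pm1,\pm q_1,\pm q_2,\pm q_3\}$ be a quaternion subgroup of $\SL(\Z_\ell)$, embedded diagonally. The $q_i$ form a basis of $\Sl(\Z_\ell)$. Set
\begin{gather*}
I_1=\ell^kV_1+\ell^{2k}A,\qquad I_2=\ell^kV_2+\ell^{2k}A,\qquad I_3=\ell^kV_3+\ell^{3k}A,\\
N=\{g\in\B_\ell(k)^n\mid\Theta(g)\in I_1q_1+I_2q_2+I_3q_3\}.
\end{gather*}
The product of two of the three modules $I_i$ lies in the third, and $\tr(g)\equiv2\pmod{\ell^{2k}}$ on $\B_\ell(k)^n$. By \eqref{eq_product}, $N$ is a group. It is normalized by $Q$. As $\Theta:\B_\ell(k)\to\ell^k\Sl(\Z_\ell)$ is bijective, $\Lie(N)=\bigoplus I_iq_i$. Let $F=\Sigma Q$ and $G=FN$. Since $V_3$ has rank $n-1$, we have $I_3\not\supseteq\ell^{3k-1}A$, and $G\not\supseteq\B_\ell(3k-1)^n$. It remains to show that $\Lie(H)\supseteq\ell^k\Sl(A)$.

Write $H=F_0N$ with $F_0\subseteq F$, and let $2^u$ be the order of the image of $F_0$ in $F/\Sigma\cong(\Z/2\Z)^2$. Then $2^{2-u}[\Sigma:Z]=[F:F_0]\leq2^{m+1}$, so every block has size at most $m+u$. Put $U_i=\{a\in A\mid aq_i\in\Lie(H)\}$. This module contains $I_i$ and is the direct sum of its projections on the blocks. Call it \emph{large} if it contains $\ell^kA$.

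Now $\Lie(H)$ is the traceless part of the ring spanned by $H$. So if $\varepsilon q_i\in F_0$ with $\varepsilon\in\Sigma$, then $\varepsilon\in U_i$, and multiplication by $\varepsilon$ exchanges the other two modules.
\begin{itemize}
\item If $u=0$, each $V_i$ projects onto $\Z_\ell^J$ for each block $J$, so all the $U_i$ are large.
\item If $u=1$, then $U_3$ is large, because $m+1\leq2m-1$. If $\varepsilon q_3\in F_0$, then $U_1$ and $U_2$ are large by (a). If $\varepsilon q_1\in F_0$, then $U_2=\varepsilon U_3$ is large, and so is $U_1$ by (b). The case of $q_2$ is symmetric.
\item If $u=2$, then $F_0$ contains elements $\varepsilon q_3$ and $\varepsilon'q_2$. So $U_1$ and $U_2$ are large by (a), and so is $U_3=\varepsilon'U_1$.
\end{itemize}
Thus $\Lie(H)\supseteq\ell^k\Sl(A)$ in every case, and $p(k)\geq3k$.

\medskip
\noindent\emph{The prime $2$.} Taking $G=\SL(\Z_2)^n$ gives $b\geq|\SL(\Z/4\Z)|^n=48^n$. Suppose that $b=48^n$ and $n\geq2$. For $s\geq2$, let $\Delta\subseteq\B_2(2)^2$ be the group of pairs whose off-diagonal entries are divisible by $2^s$ and whose upper left entries satisfy $a_2\equiv a_1^2\pmod{2^{2s}}$. It does not contain $\B_2(2s-1)^2$. Take $G=\Delta\times\SL(\Z_2)^{n-2}$.

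A subgroup $H$ of $G$ that is trivial modulo $4$ and of index at most $48^n$ has index at most $48^2<2^{12}$ in the pro-$2$ group $\Delta\times\B_2(2)^{n-2}$. So it contains the $2^{11}$-th power of every element of this group. Hence $\Lie(H)$ contains the off-diagonal matrices divisible by $2^{s+11}$ in the first two factors, and $2^{13}\Sl(\Z_2)$ in each of the others. It also contains $\Theta(g)$ and $\Theta(g^2)=\tr(g)\Theta(g)$, where $g$ is the $2^{11}$-th power of $(\operatorname{diag}(5,5^{-1}),\operatorname{diag}(25,25^{-1}))\in\Delta$. The two coordinates of $\tr(g)$ differ, so these two elements span a lattice of finite index, independent of $s$, in the diagonal part of $\Sl(\Z_2)^2$. For large $s$ we therefore have $\Lie(H)\supseteq2^{s+11}\Sl(A)$. Thus $p(s+11)\geq2s$. \qed

\end{document}
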